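\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,dsfont}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathds{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\begin{document}

\title{Asymmetry-induced correlation under arbitrary local channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The difference between global and local asymmetry, measured by the quantum Fisher information (QFI), has been proposed as a measure of bipartite correlation. We determine exactly when this difference is nonincreasing under all local channels: it is so for qubits, and it fails as soon as one party has three levels. We also prove that no choice of local generators, however it depends on the marginal states, gives a nonzero monotone in all dimensions. One extra copy of the marginal removes the obstruction. The QFI for exchanging a subsystem with that copy is nonincreasing under all local channels, is faithful with dimension-free constants, needs no optimization and gives a sharp Schmidt-number criterion. Up to normalization, it agrees with the earlier measure on pure two-qubit states and on Bell diagonal states.
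\end{abstract}

\section{Introduction}

A quantum resource theory singles out a class of free operations, and a quantifier of the resource must not grow under them \cite{CG}. For the correlation between two parties, the free operations are the channels that each party applies to its own system. Invariance under local unitaries and vanishing on product states are much weaker requirements.

Asymmetry is another such resource. Its quantifiers include an entropic measure \cite{Vaccaro}, the robustness \cite{Robust}, and the skew informations, of which the quantum Fisher information (QFI) is one \cite{Takagi}. Luo, Fu and Oh \cite{LFO} obtained a correlation measure by subtracting local from global Wigner--Yanase skew information, and Li, Luo and Sun \cite{LLS} developed this idea in terms of asymmetry. Cai \cite{Cai} proved that the difference vanishes exactly on product states for every metric-adjusted skew information. Muthuganesan and Chandrasekar \cite{MC} studied the two-sided QFI version $\cQ=\cQ^a+\cQ^b$ and concluded that a channel on one subsystem cannot increase it. Their argument, however, covers only generators on one party and a channel on the other. The monotonicity proved for the recent QFI-based nonlocality of Ref.~\cite{MIN} has the same restriction. Ma, Zhang and Xu \cite{MZX} showed that several averaging schemes all lead to a multiple of $\cQ^a$, and left its behavior under quantum operations for future work.

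In this work we settle the remaining case, in which the channel acts on the party that carries the generators. Both the global and the local asymmetry then change, so the usual contractivity of the QFI does not control their difference. We prove that the difference is nevertheless monotone under every qubit channel, whatever the dimension of the other party. It is not monotone for any other pair of input and output dimensions, and its Wigner--Yanase counterpart fails already for two qubits. We then show that reweighting the generators cannot repair $\cQ$, and we construct a QFI asymmetry that is a correlation monotone in all dimensions.

Section~\ref{sec:qfi} collects the properties of the QFI that we need. Section~\ref{sec:asym} recalls the asymmetry measures. The main results are stated and proved in Sec.~\ref{sec:corr}, followed by examples, and Sec.~\ref{sec:concl} concludes.

\section{Overview on QFI}
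\label{sec:qfi}

All systems are finite dimensional, and a channel is a completely positive trace-preserving map. An operator on a subsystem is identified with its tensor product with the identity. For $\rho=\sum_ip_i\proj{\psi_i}$ and an observable $K$, the QFI \cite{BC}, normalized to equal the variance on pure states, is
\begin{equation}
\cF(\rho,K)=\frac12\sum_{i,j}\frac{(p_i-p_j)^2}{p_i+p_j}|\bra{\psi_i}K\ket{\psi_j}|^2
=\Tr\rho K^2-\sum_{i,j}h(p_i,p_j)|\bra{\psi_i}K\ket{\psi_j}|^2 .
\label{eq:qfi}
\end{equation}
Here $h(x,y)=2xy/(x+y)$ and $0/0=0$. For positive semidefinite $A=\sum_i\alpha_i\proj{u_i}$ and $B=\sum_j\beta_j\proj{v_j}$, and any operator $\Delta$, put
\begin{equation}
N_{A,B}(\Delta)=\sup_M\big\{2\operatorname{Re}\Tr M^\dagger\Delta-\Tr AMM^\dagger-\Tr BM^\dagger M\big\}
=\sum_{i,j}\frac{|\bra{u_i}\Delta\ket{v_j}|^2}{\alpha_i+\beta_j},
\label{eq:N}
\end{equation}
and write $N_\rho=N_{\rho,\rho}$. The value $+\infty$ is allowed. The second equality follows by maximizing over each entry $\bra{u_i}M\ket{v_j}$. We shall use the following properties.

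\begin{itemize}
\item[$\cF$1.] $\cF(\rho,K)=\frac12N_\rho([\rho,K])$. In particular, $\cF$ is convex in $\rho$, vanishes if and only if $[\rho,K]=0$, and is unchanged when a multiple of $\id$ is added to $K$.

\item[$\cF$2.] Let $\Lambda$ be a channel with Kraus operators $L_e$. For each $e$, let $O^e$ be a real $n\times n$ matrix of operator norm at most one. If $\Delta'_k=\sum_{e,l}O^e_{kl}L_e\Delta_lL_e^\dagger$, then
\[
\sum_{k=1}^nN_{\Lambda(A),\Lambda(B)}(\Delta'_k)\le\sum_{l=1}^nN_{A,B}(\Delta_l).
\]

\item[$\cF$3.] Let $\rho$ be a state of $ab$ with marginal $\tau$ on $a$. Let $Y$ be an observable of $a$ and $X=\tau Y+Y\tau$. Then
\[
\cF(\rho,X)-\cF(\tau,X)=2N_\rho(\rho Y\tau-\tau Y\rho).
\]

\item[$\cF$4.] If $\Pi$ is a Hermitian unitary, $\Omega$ is a state and $\tilde\Omega=\Pi\Omega\Pi$, then $\cF(\Omega,\Pi)=\frac12N_{\Omega,\tilde\Omega}(\Omega-\tilde\Omega)$.
\end{itemize}

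For $n=1$ and $O^e=1$, property $\cF$2 is the standard contraction inequality \cite{Petz,LR}, whose proof we adapt. Property $\cF$4 is an instance of the relation between skew informations and quasi-entropies \cite{PS}.

Property $\cF$1 follows by comparing Eqs.~\eqref{eq:qfi} and \eqref{eq:N}. Convexity holds because the expression in braces is then linear in $\rho$.

To prove $\cF$2, take any trial operators $M'_k$ for the left side and set
\[
M_l^e=\sum_kO^e_{kl}M'_k,\qquad M_l=\sum_eL_e^\dagger M_l^eL_e .
\]
Then $\sum_l\Tr M_l^\dagger\Delta_l=\sum_k\Tr M_k'^\dagger\Delta'_k$. We have $M_l=V^\dagger(\bigoplus_eM_l^e)V$, where $V$ is the isometry obtained by stacking the $L_e$. Using $VV^\dagger\le\id$ and then $O^e(O^e)^T\le\id$, we get
\[
\sum_lM_lM_l^\dagger\le\sum_eL_e^\dagger\Big(\sum_lM_l^eM_l^{e\dagger}\Big)L_e\le\Lambda^\dagger\Big(\sum_kM'_kM_k'^\dagger\Big).
\]
In the same way, $\sum_lM_l^\dagger M_l\le\Lambda^\dagger(\sum_kM_k'^\dagger M'_k)$. So the $M_l$ achieve on the right side at least the value that the $M'_k$ achieve on the left.

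For $\cF$3, let $M_0=\tau Y-Y\tau$. Since $\tau M_0+M_0\tau=[\tau,X]$, this operator attains the supremum defining $N_\tau([\tau,X])=2\cF(\tau,X)$. As it acts on $a$ alone, it gives the same value when used as a trial operator for $N_\rho([\rho,X])$. Substituting $M=M_0+M_1$ and maximizing over $M_1$ therefore gives
\[
2\cF(\rho,X)=2\cF(\tau,X)+N_\rho\big([\rho,X]-\rho M_0-M_0\rho\big).
\]
The last argument equals $\rho(X-M_0)-(X+M_0)\rho=2(\rho Y\tau-\tau Y\rho)$, which proves the claim.

Finally, $[\Omega,\Pi]=(\Omega-\tilde\Omega)\Pi$, so $\cF$4 follows from $\cF$1 on replacing $M$ by $M\Pi$ in Eq.~\eqref{eq:N}.

\section{Resource theory of asymmetry}
\label{sec:asym}

Given a unitary representation of a group, the invariant states are free, and so are the channels that commute with the group action. For a Lie group, the asymmetry used in Ref.~\cite{MC} is the sum of the QFI over an orthonormal basis of generators.

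Let $\rho$ be a state on $\mathcal H^a\otimes\mathcal H^b$, with local dimensions $d_a,d_b$ and marginals $\rho^a,\rho^b$. For an observable $K$ of $a$, define the gap
\[
\cG^a(\rho,K)=\cF(\rho,K)-\cF(\rho^a,K),
\]
and define $\cG^b$ likewise. Let $\{X_m\}_{m=1}^{d_a^2}$ be observables of $a$ with $\Tr X_mX_n=\delta_{mn}$. The global minus the local asymmetry for the group $U(\mathcal H^a)\times U(\mathcal H^b)$ is
\begin{equation}
\cQ=\cQ^a+\cQ^b,\qquad \cQ^a(\rho)=\sum_m\cG^a(\rho,X_m),
\label{eq:Q}
\end{equation}
with $\cQ^b$ defined in the same way. We omit the constant prefactor of Ref.~\cite{MC}. The following facts are known.

\begin{itemize}
\item[i.] $\cG^a(\rho,K)$ is nonnegative and does not increase under channels on $b$.

\item[ii.] $\cQ^a(\rho)=0$ if and only if $\rho=\rho^a\otimes\rho^b$ \cite{Cai}.

\item[iii.] If $\rho^a=\sum_k\lambda_k\proj k$ and $E_{lk}=\ket l\bra k$, then \cite{MZX}
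\begin{equation}
\cQ^a(\rho)=\sum_{k,l}h(\lambda_k,\lambda_l)-\sum_{i,j,k,l}h(p_i,p_j)|\bra{\psi_i}E_{lk}\ket{\psi_j}|^2 .
\label{eq:Qspec}
\end{equation}
\end{itemize}

Fact i follows from $\cF$1 and $\cF$2, because a channel on $b$ (including the partial trace) fixes $\rho^a$ and commutes with $[\,\cdot\,,K]$. Fact iii follows from Eq.~\eqref{eq:qfi}.

\section{Asymmetry-induced correlations}
\label{sec:corr}

We consider $\cQ$ together with all of its reweightings. To each state $\tau$, in each dimension, assign finite and possibly empty families $\cK^a(\tau)$ and $\cK^b(\tau)$ of observables. Put
\[
\cQ_\cK=\cQ^a_\cK+\cQ^b_\cK,\qquad
\cQ^a_\cK(\rho)=\sum_{K\in\cK^a(\rho^a)}\cG^a(\rho,K),\qquad
\cQ^b_\cK(\rho)=\sum_{K\in\cK^b(\rho^b)}\cG^b(\rho,K).
\]
No normalization, continuity or covariance of the assignment is assumed. Our first main result consists of three statements.

\begin{itemize}
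\item[$\cQ$1.] If $d_a=2$ and $d_b$ is arbitrary, no qubit-to-qubit channel on $a$ increases $\cQ^a$ or $\cQ$. In particular, on two qubits $\cQ$ is nonincreasing under all pairs of local qubit channels.

\item[$\cQ$2.] Let $d,d',d_b\ge2$ and $(d,d')\ne(2,2)$. Then there are a state and a channel on $a$, with input dimension $d$ and output dimension $d'$, for which both $\cQ^a$ and $\cQ$ strictly increase.

\item[$\cQ$3.] If $\cQ_\cK$ is nonincreasing under all local channels between finite-dimensional systems, then $\cQ_\cK$ is identically zero.
\end{itemize}

\paragraph{Proof of $\cQ$1.}
By fact i it suffices to treat $\cQ^a$. We shall express $\cQ^a$ through three operators and show that a qubit channel transforms them as required in $\cF$2. Write $\tau=\rho^a=\frac12(\id+r\cdot\sigma)$, and for every $2\times2$ matrix $Y$ put
\[
R(Y)=\rho Y\tau-\tau Y\rho .
\]
Take the basis $\{\id,\sigma_1,\sigma_2,\sigma_3\}/\sqrt2$ in Eq.~\eqref{eq:Q}. Since $\tau\sigma_k+\sigma_k\tau=\sigma_k+r_k\id$, properties $\cF$1 and $\cF$3 give
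\begin{equation}
\cQ^a(\rho)=\sum_{k=1}^3N_\rho\big(R(\sigma_k)\big).
\label{eq:QR}
\end{equation}
For a qubit, $\tau(\id-\tau)=(\det\tau)\id$. Hence $R(\id-\tau)=0$, that is, $R(\id)=\sum_lr_lR(\sigma_l)$. Expanding $Y$ in the Pauli basis now yields
\begin{equation}
R(Y)=\sum_{l=1}^3\tfrac12\Tr\big[Y(\sigma_l+r_l\id)\big]\,R(\sigma_l).
\label{eq:reduce}
\end{equation}

Next we choose the Kraus operators of the channel. The expression
\[
\gamma(L,L')=\det(L+L')-\det L-\det L'
\]
is a symmetric bilinear form on $2\times2$ matrices. By the Autonne--Takagi theorem, for every complex symmetric matrix $\Gamma$ there is a unitary $U$ such that $U\Gamma U^T$ is diagonal \cite{HJ}. Apply this to $\Gamma_{ef}=\gamma(L_e,L_f)$. Replacing $L_e$ by $\sum_fU_{ef}L_f$ does not change the channel, so we may assume that
\begin{equation}
\gamma(L_e,L_f)=0\qquad(e\ne f).
\label{eq:takagi}
\end{equation}
This is the device that Wootters used to decompose two-qubit states \cite{Wootters}.

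Introduce a second qubit $a'$. Let $\Pi$ be the swap of $a$ and $a'$, and put
\[
P_\pm=\tfrac12(\id\pm\Pi),\qquad \Omega=\rho^{ab}\otimes\tau^{a'},\qquad D=\Omega-\Pi\Omega\Pi .
\]
From $\Pi D\Pi=-D$ we get $D=P_+DP_-+P_-DP_+$. The operator $P_-$ projects onto the singlet, so $(L\otimes L)P_-=(\det L)P_-$ for every $L$. Fix $e\ne f$ and let $W=L_e\otimes L_f+L_f\otimes L_e$ act on $aa'$. Polarization and Eq.~\eqref{eq:takagi} give $WP_-=\gamma(L_e,L_f)P_-=0$. Consequently $WDW^\dagger=0$.

The identity $\Tr_{a'}[(A\otimes B)\Pi]=AB$ shows that, for any $2\times2$ matrices $X,T_1,\dots,T_4$,
\[
\Tr_{a'}\big[(\id\otimes X)(T_1\otimes T_2)D(T_3\otimes T_4)^\dagger\Pi\big]=T_1R(T_3^\dagger XT_2)T_4^\dagger .
\]
Applying this to the four terms of $WDW^\dagger=0$, we obtain
\begin{equation}
L_eR(L_e^\dagger XL_f)L_f^\dagger+L_fR(L_f^\dagger XL_e)L_e^\dagger
=-L_eR(L_f^\dagger XL_f)L_e^\dagger-L_fR(L_e^\dagger XL_e)L_f^\dagger .
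\label{eq:cross}
\end{equation}
Let $\rho'$ be the output state, $\tau'$ its marginal on $a$, and $R'(X)=\rho'X\tau'-\tau'X\rho'$. Expanding in Kraus operators and using Eq.~\eqref{eq:cross} for each pair $e\ne f$ gives
\begin{equation}
R'(X)=\sum_{e,f}L_eR(L_e^\dagger XL_f)L_f^\dagger=\sum_eL_eR\big(Y_e(X)\big)L_e^\dagger ,
\label{eq:key}
\end{equation}
where
\[
Y_e(X)=L_e^\dagger XL_e-\sum_{f\ne e}L_f^\dagger XL_f .
\]
Because $\sum_fL_f^\dagger L_f=\id$, the bounds $-\id\le X\le\id$ imply $-\id\le Y_e(X)\le\id$.

Equations~\eqref{eq:reduce} and \eqref{eq:key} combine to give
\[
R'(\sigma_k)=\sum_{e,l}O^e_{kl}L_eR(\sigma_l)L_e^\dagger,\qquad
O^e_{kl}=\tfrac12\Tr\big[Y_e(\sigma_k)(\sigma_l+r_l\id)\big]\in\mathbb R .
\]
For unit vectors $u,v\in\mathbb R^3$ we have $|v\cdot r|\le1$, and so
\[
|u^TO^ev|\le\tfrac12\|Y_e(u\cdot\sigma)\|_\infty\,\|v\cdot\sigma+(v\cdot r)\id\|_1
\le\tfrac12\big(|1+v\cdot r|+|1-v\cdot r|\big)=1 .
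\]
Thus $\cF$2 applies with $A=B=\rho$, and Eq.~\eqref{eq:QR} gives $\cQ^a(\rho')\le\cQ^a(\rho)$. \hfill$\square$

\paragraph{Proof of $\cQ$2.}
Call two states \emph{$a$-equivalent} if each is the image of the other under a channel on $a$. Such states have the same marginal on $b$. By fact i, they also have the same value of $\cQ^b$ and of every $\cQ^b_\cK$.

For a probability vector $\lambda$, a set $I$ of levels of $a$ and $s\in(0,1)$, consider
\begin{equation}
\rho_s=\sum_{i\in I}\lambda_i\proj i\otimes\big(s\proj0+(1-s)\proj1\big)+\sum_{j\notin I}\lambda_j\proj j\otimes\proj0 .
\label{eq:family}
\end{equation}
We compute its gap from Eq.~\eqref{eq:qfi}. Pairs of levels that lie both inside or both outside $I$ contribute nothing, since $h$ is homogeneous. A pair $i\in I$, $j\notin I$ contributes $2|K_{ij}|^2[h(\lambda_i,\lambda_j)-h(s\lambda_i,\lambda_j)]$, where $K_{ij}=\bra iK\ket j$. Hence
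\begin{equation}
\cG^a(\rho_s,K)=4(1-s)\sum_{i\in I,\,j\notin I}\frac{\lambda_i\lambda_j^2\,|K_{ij}|^2}{(\lambda_i+\lambda_j)(s\lambda_i+\lambda_j)} .
\label{eq:gap}
\end{equation}
Summing over the basis $\{X_m\}$ replaces $|K_{ij}|^2$ by $1$. Unoccupied levels do not contribute.

Take $I=\{1\}$, $s=\frac12$ and $q=1-p$. Let $\rho_{(2)}$ and $\rho_{(3)}$ be the states with $\lambda=(p,q)$ and $\lambda=(p,q/2,q/2)$. They are $a$-equivalent: measure $a$ in the given basis, and either split level $2$ at random or merge levels $2$ and $3$. Equation~\eqref{eq:gap} gives
\[
\cQ^a(\rho_{(2)})=\frac{4pq^2}{p+2q},\qquad \cQ^a(\rho_{(3)})=\frac{4pq^2}{2p+q}.
\]
If $d'\ge3$, take $p=1/3$, for which splitting raises $\cQ^a$ from $16/45$ to $20/45$. If $d\ge3$, take $p=2/3$, for which merging raises it from $8/45$ to $10/45$. In both cases $\cQ^b$ is unchanged. \hfill$\square$

\medskip
The case $d=d'\ge3$ shows that a dimension-dependent prefactor does not help. The increase can also be arbitrarily large: by Eq.~\eqref{eq:Qspec}, appending a maximally mixed $n$-level ancilla to $a$ multiplies $\cQ^a$ by $n$. This resembles the ancilla problem that Piani found for the geometric discord \cite{Piani}. We note also that $\rho_{(2)}$ is a mixture of product states with $\cQ>0$. So $\cQ$ measures total correlation, classical correlation included, and the convexity stated in Ref.~\cite{MC} does not hold.

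\paragraph{Proof of $\cQ$3.}
Suppose that $\cQ_\cK$ is monotone. Then $\cQ_\cK$ takes equal values on $a$-equivalent states. So does $\cQ^b_\cK$, and therefore so does $\cQ^a_\cK$.

Let $\tau=\sum_i\lambda_i\proj i$ have full rank, and take the states \eqref{eq:family} with $I=\{1\}$. Split level $1$ into two levels with weights $t\lambda_1$ and $(1-t)\lambda_1$. This gives $a$-equivalent states $\rho'_s$, again of the form \eqref{eq:family}, with both new levels in $I$. The marginals on $a$, and hence the chosen generators, do not depend on $s$. By Eq.~\eqref{eq:gap}, the equality $\cQ^a_\cK(\rho_s)=\cQ^a_\cK(\rho'_s)$ reads
\[
\sum_{j\ge2}\frac{c_j}{s\lambda_1+\lambda_j}
=\sum_{j\ge2}\left[\frac{c'_j}{st\lambda_1+\lambda_j}+\frac{c''_j}{s(1-t)\lambda_1+\lambda_j}\right],\qquad
c_j=\frac{\lambda_1\lambda_j^2}{\lambda_1+\lambda_j}\sum_{K\in\cK^a(\tau)}|K_{1j}|^2 ,
\]
with $c'_j,c''_j$ independent of $s$. This holds for all $s\in(0,1)$, so it is an identity of rational functions.

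Choose $t\in(0,1)$ so that neither $t$ nor $1-t$ is a ratio of two eigenvalues of $\tau$. Then the right side has no pole at any of the points $s=-\lambda_j/\lambda_1$. As all $c_j\ge0$, poles on the left cannot cancel, so every $c_j$ vanishes. The eigenbasis and its labeling were arbitrary. Thus each $K\in\cK^a(\tau)$ is diagonal in every eigenbasis of $\tau$. In particular $[K,\tau]=0$, and $K$ is a multiple of $\id$ when $\tau$ is maximally mixed. The same holds for $\cK^b$.

It follows that $\cQ_\cK$ vanishes on a two-qubit Bell state. By the Choi correspondence, every state with $d_b=2$ and $\rho^b=\id/2$ is obtained from the Bell state by a channel on $a$. Since all gaps are nonnegative, $\cQ^a_\cK$ vanishes on every such state.

Suppose now that $\tau$ has full rank and that some $K\in\cK^a(\tau)$ is not a multiple of $\id$. Choose a traceless observable $Z$ with $[Z,K]\ne0$, small enough that $\tau\pm Z\ge0$. The state
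\[
\rho=\tfrac12(\tau+Z)\otimes\proj0+\tfrac12(\tau-Z)\otimes\proj1
\]
has marginals $\tau$ and $\id/2$. But $\cF(\rho,K)>0=\cF(\tau,K)$, so $\cQ^a_\cK(\rho)>0$, a contradiction. Hence $\cQ^a_\cK$ vanishes whenever $\rho^a$ has full rank. Every state is $a$-equivalent to its restriction to the support of $\rho^a$, so $\cQ^a_\cK\equiv0$. By symmetry, $\cQ^b_\cK\equiv0$. \hfill$\square$

\medskip
To get around $\cQ$3, we let the generators act also on an uncorrelated copy $a'$ of the marginal. The operator $\Pi=\sum_mX_m\otimes X_m$ is the swap of $a$ and $a'$. We define the \emph{exchange asymmetry}
\begin{equation}
\cS^a(\rho)=\cF\big(\rho^{ab}\otimes\rho^{a'},\Pi\big),\qquad \cS=\cS^a+\cS^b ,
\label{eq:S}
\end{equation}
where $\rho^{a'}$ is a copy of $\rho^a$ and $\cS^b$ is defined likewise. It measures the sensitivity of the state to the angle $\theta$ in the exchange evolution $e^{i\theta\Pi}$. It is still a global minus a local asymmetry, because $\cF(\rho^a\otimes\rho^{a'},\Pi)=0$. Our second main result is that it has the following properties in all dimensions.

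\begin{itemize}
\item[$\cS$1.] $\cS^a\big((\Lambda^a\otimes\Lambda^b)(\rho)\big)\le\cS^a(\rho)$ for all channels $\Lambda^a,\Lambda^b$, with arbitrary output dimensions. In particular, $\cS^a$ is invariant under local unitaries and under appending uncorrelated local ancillas.

\item[$\cS$2.] With $\delta=\|\rho-\rho^a\otimes\rho^b\|_1$, one has $\delta^2/4\le\cS^a(\rho)\le2\delta$.

\item[$\cS$3.] In the notation of Eq.~\eqref{eq:Qspec},
\begin{equation}
\cS^a(\rho)=1-\sum_{i,j,k,l}h(p_i\lambda_k,p_j\lambda_l)|\bra{\psi_i}E_{lk}\ket{\psi_j}|^2 .
\label{eq:Sspec}
\end{equation}
If $\rho^a$ is maximally mixed, then $\cS^a=\cQ^a/d_a$.

\item[$\cS$4.] $\cS^a(\rho)\le1-\Tr(\rho^a)^3$, with equality for pure states.

\item[$\cS$5.] Let $1\le\kappa\le d_a$. If $\rho$ is a mixture of pure states of Schmidt rank at most $\kappa$, then
\[
\cS^a(\rho)\le1-\frac1{\kappa d_a}.
\]
The bound is attained when $d_b\ge\kappa d_a$.
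\end{itemize}

Monotones of total correlation such as the mutual information have long been known. The point of $\cS$1 is that a single QFI is one of them. If the QFI in Eq.~\eqref{eq:S} is replaced by the Wigner--Yanase skew information, one gets $1-\Tr[(\Tr_a\sqrt{\rho^a}\sqrt\rho)^2]$, which is a function of the R\'enyi mutual information of order $1/2$ \cite{HT}. Other QFI criteria for entanglement and Schmidt number, with single-copy generators, are given in Refs.~\cite{LiLuo,Du}.

\paragraph{Proof of $\cS$1--$\cS$5.}
Let $\Omega=\rho^{ab}\otimes\rho^{a'}$ and $\tilde\Omega=\Pi\Omega\Pi=\rho^a\otimes\rho^{a'b}$. By $\cF$4,
\begin{equation}
\cS^a(\rho)=\tfrac12N_{\Omega,\tilde\Omega}(\Omega-\tilde\Omega).
\label{eq:SN}
\end{equation}
When $\Lambda^a\otimes\Lambda^b$ acts on $\rho$, both $\Omega$ and $\tilde\Omega$ undergo the same channel, namely $\Lambda^a$ on each of $a,a'$ and $\Lambda^b$ on $b$. So $\cF$2 with $n=1$ and $O^e=1$ proves $\cS$1.

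For $\cS$2, let $\epsilon=\|\Omega-\tilde\Omega\|_1$. Tracing out $a'$ gives $\epsilon\ge\delta$. Both states are at distance $\delta$ from $\rho^a\otimes\rho^{a'}\otimes\rho^b$, so $\epsilon\le2\delta$. The trial operator $M=\frac\epsilon2\operatorname{sgn}(\Omega-\tilde\Omega)$ in Eq.~\eqref{eq:N} gives $2\cS^a\ge\epsilon^2-\epsilon^2/2$, which proves the lower bound. For the upper bound, insert $(\alpha-\beta)^2/[2(\alpha+\beta)]\le(\sqrt\alpha-\sqrt\beta)^2$ into the spectral form of Eq.~\eqref{eq:SN}. This gives
\[
\cS^a\le\|\Omega^{1/2}-\tilde\Omega^{1/2}\|_2^2\le\|\Omega-\tilde\Omega\|_1\le2\delta,
\]
where the middle step is the Powers--St{\o}rmer inequality \cite{Powers}.

For $\cS$3, the eigenvectors of $\Omega$ are $\ket{\psi_i,k}$ with eigenvalues $p_i\lambda_k$, and $\bra{\psi_i,k}\Pi\ket{\psi_j,l}=\bra{\psi_i}E_{lk}\ket{\psi_j}$. So Eq.~\eqref{eq:Sspec} follows from Eq.~\eqref{eq:qfi} and $\Pi^2=\id$. Setting $\lambda_k=1/d_a$ in Eqs.~\eqref{eq:Qspec} and \eqref{eq:Sspec} gives the second claim.

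The same calculation shows that, for any pure state $\phi$ of $ab$ with marginal $\omega$ on $a$,
\begin{equation}
\cF(\phi\otimes\rho^{a'},\Pi)=1-\sum_{k,l}h(\lambda_k,\lambda_l)|\omega_{kl}|^2 .
\label{eq:pure}
\end{equation}
If $\rho=\phi$, then $\omega=\rho^a$ and this equals $1-\sum_k\lambda_k^3$. A mixed state arises from its purification, with the purifying system assigned to $b$, by a channel on $b$. Hence $\cS$1 gives $\cS$4.

For $\cS$5, write $\rho=\sum_n\pi_n\phi_n$ with $\pi_n>0$, where the marginal $\omega_n$ of the pure state $\phi_n$ has rank at most $\kappa$. Convexity of $\cF$, with $\rho^{a'}$ held fixed, and Eq.~\eqref{eq:pure} give
\[
1-\cS^a(\rho)\ge H:=\sum_n\pi_n\sum_{k,l}h(\lambda_k,\lambda_l)|(\omega_n)_{kl}|^2 .
\]
Every $\omega_n$ is supported in the support of $\rho^a$, to which we restrict the indices. Since $1/h(x,y)=(x^{-1}+y^{-1})/2$,
\[
\sum_n\pi_n\sum_{k,l}\frac{|(\omega_n^{1/2})_{kl}|^2}{h(\lambda_k,\lambda_l)}
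=\sum_n\pi_n\Tr\big[(\rho^a)^{-1}\omega_n\big]=\operatorname{rank}\rho^a\le d_a .
\]
The rank condition implies $\Tr\omega_n^{3/2}\ge\kappa^{-1/2}$. By the Cauchy--Schwarz inequality,
\[
d_aH\ge\Big(\sum_n\pi_n\Tr\omega_n^{3/2}\Big)^2\ge\frac1\kappa ,
\]
which is the stated bound. To attain it, mix with equal weights the $d_a$ vectors
\[
\ket{\phi_n}=\kappa^{-1/2}\sum_{j=1}^\kappa\ket{(n+j)\bmod d_a}_a\ket{n,j}_b ,
\]
where the $\ket{n,j}$ are orthonormal. Then $\rho^a=\id/d_a$. In Eq.~\eqref{eq:Sspec} the terms with different $\phi_n$ vanish, and each of the $d_a$ vectors contributes $1/(\kappa d_a^2)$ to the sum. \hfill$\square$

\medskip
Both main results extend to $n\ge2$ parties $a_1,\dots,a_n$, each of dimension at least two. Put $\cQ=\sum_i\cQ^{a_i}$, as in Ref.~\cite{MC}, and $\cS=\sum_i\cS^{a_i}$, where in the $i$th term the other parties together play the role of $b$. By fact i and $\cQ$1, the multipartite $\cQ$ is nonincreasing under all dimension-preserving local channels if every party is a qubit. The converse follows from the example in $\cQ$2, with the additional parties in a pure product state. By $\cS$1, the quantity $\cS$ is nonincreasing under all local channels in all dimensions. By $\cS$2, it vanishes exactly when each party is uncorrelated with the rest, that is, on fully product states.

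\subsection{Examples}

\textit{Pure state:} For Schmidt coefficients $\lambda_k$, property $\cS$4 gives
\[
\cS=2\Big(1-\sum_k\lambda_k^3\Big)\le2\Big(1-\frac1{d^2}\Big),\qquad d=\min\{d_a,d_b\},
\]
with equality exactly for maximally entangled states. This is a concave, unitarily invariant function of the marginal, and hence an entanglement monotone on pure states \cite{Vidal}. For two qubits with concurrence $C=2\sqrt{\lambda_1\lambda_2}$, Eq.~\eqref{eq:Qspec} gives $\cQ=12\lambda_1\lambda_2$, so $\cS=\cQ/2=\frac32C^2$.

\medskip\noindent
\textit{Bell diagonal state:} Let $\beta_1,\dots,\beta_4$ be the eigenvalues. Both marginals are maximally mixed, and each pair of Bell vectors is connected by exactly one Pauli matrix on $a$. Hence
\[
\cS=\frac{\cQ}2=\frac12\sum_{i<j}\frac{(\beta_i-\beta_j)^2}{\beta_i+\beta_j}
=\frac12\Big(3-4\sum_{i<j}\frac{\beta_i\beta_j}{\beta_i+\beta_j}\Big).
\]
This expression and $\frac32C^2$ are the two-qubit formulas given in Ref.~\cite{MC}. Both therefore hold unchanged for $\cS$.

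\medskip\noindent
\textit{Amplitude damping:} For $x,y,z>0$ with $x+y+z=1$, let
\[
\rho=\proj\varphi+z\proj{00},\qquad \ket\varphi=\sqrt x\,\ket{10}+\sqrt y\,\ket{01}.
\]
The channel on $a$ with Kraus operators $\proj0+\sqrt\eta\proj1$ and $\sqrt{1-\eta}\,\ket0\bra1$ preserves this family. It fixes $y$ and replaces $x$ by $\eta x$. Equation~\eqref{eq:Qspec} gives
\[
\cQ^a=4xy+\frac{2xy}{x+y},
\]
which decreases under damping, as $\cQ$1 requires. For the Wigner--Yanase measure of Ref.~\cite{LFO}, we use $\sqrt\rho=\proj\varphi/\sqrt{x+y}+\sqrt z\,\proj{00}$ and find
\[
\cQ^a_{\rm WY}=\big(\Tr\sqrt{\rho^a}\big)^2-\Tr\big[(\Tr_a\sqrt\rho)^2\big]
=2\sqrt{x(1-x)}+\frac{2xy}{x+y}-2x\sqrt{\frac z{x+y}} .
\]
Take $y=0.01$. At $x=0.49$ this is at most $1+0.0196-0.98=0.0396$. After damping to $x=0.09$ it equals $0.06\sqrt{91}-0.522>0.048$. Local noise thus increases $\cQ^a_{\rm WY}$ even on two qubits, so $\cQ$1 is not a general property of skew informations.

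\section{Conclusions}
\label{sec:concl}

The difference between global and local QFI asymmetry is monotone under local channels precisely for qubits. The monotonicity asserted in Ref.~\cite{MC} is therefore true for two qubits, and indeed for any number of qubits, but false whenever a party has a larger dimension. No choice of single-copy generators based on the marginals gives a nonzero monotone for all dimensions.

The exchange asymmetry $\cS$ achieves this with one extra copy of each marginal. It keeps the closed spectral form and the two-qubit examples of the earlier proposal, and it is nonincreasing under every local channel for any number of parties. It also controls the trace distance to the product of the marginals and certifies the Schmidt number. Which other metric-adjusted skew informations share property $\cQ$1 remains open.

\end{document}
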